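\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\ld{\lambda}
\newcommand\bu{\mathbf{u}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\fa{\mathfrak{a}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\begin{document}

\title[Multistability and chaos in a shifting environment]
{Multistability, oscillations and chaos of forced fronts for a predator-prey system with nonlocal dispersal in a shifting environment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the uniqueness and stability of forced waves for a system of two predators and one prey with nonlocal dispersal in a shifting habitat. Both properties fail in general, even for monotone habitats, even and compactly supported kernels, and arbitrarily weak predation and competition. In fact, every hyperbolic attractor of a finite-dimensional flow occurs as an attracting set of fronts in the frame of the habitat. There may thus be arbitrarily many stable forced waves, stable time-periodic fronts, or chaotic fronts. It may also happen that the forced wave is unique and that generic solutions do not converge. These results come from a global reduction of the system to a prescribed system of ordinary differential equations. In the opposite direction, above an explicit shifting speed the forced wave is unique and globally attracting, with no relation required between the dispersals of the three species.
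\end{abstract}

\maketitle

\section{Introduction}

Populations exposed to climate change are commonly modelled by equations whose coefficients travel at a given speed $s>0$ \cite{BDNZ,PL}. The steady states in the travelling frame are called forced waves. They are constructed in the expectation that they describe the population at large times. In this paper we examine this expectation for the system
\be\label{pp}
\begin{cases}
u_t=d_1(J_1*u-u)+r_1u\,[-1-u-kv+aw],\\
v_t=d_2(J_2*v-v)+r_2v\,[-1-hu-v+aw],\\
w_t=d_3(J_3*w-w)+r_3w\,[\alpha(x-st)-bu-bv-w],
\end{cases}\qquad x\in\R,
\ee
of Guo, Hamel and Wu \cite{GHW}. Here $u,v$ are two competing predators, $w$ is their prey, and $d_i,r_i$ are positive constants. We always assume that
\be\label{c1}
a>1,\qquad 0<h,k<1,\qquad 0<2ab<1-\max\{h,k\},
\ee
so that competition and predation are weak. As in \cite{GHW}, the kernels $J_i$ and the continuous function $\alpha$ satisfy:
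\begin{enumerate}
\item[(J1)] $J_i$ is a probability density, positive on some open interval of $(-\infty,0)$ and on some open interval of $(0,+\infty)$;
\item[(J2)] $J_i$ has mean zero;
\item[(J3)] $I_i(\ld):=\int_\R J_i(\xi)e^{\ld\xi}d\xi$ is finite on an open interval containing $0$, and tends to $+\infty$ at both ends of this interval;
\item[($\alpha$1)] $\alpha$ has a finite negative limit at $-\infty$, and $\alpha\le\alpha(+\infty)=1$;
\item[($\alpha$2)] $1-\alpha(z)$ decays exponentially as $z\to+\infty$.
\end{enumerate}
Where $\alpha=1$, the constant co-existence state is $E_4=(\theta_1P,\theta_2P,w^*)$, with
$$\theta_1:=\frac{1-k}{1-hk},\quad\theta_2:=\frac{1-h}{1-hk},\quad B:=b(\theta_1+\theta_2),\quad w^*:=\frac{1+B}{1+aB},\quad P:=aw^*-1.$$
It attracts all positive solutions of the corresponding kinetic system.

In the variable $z=x-st$, system \eqref{pp} for $\bu=(u_1,u_2,u_3)=(u,v,w)$ reads
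\be\label{mf}
\partial_tu_i=L_iu_i+u_if_i(z,\bu),\qquad L_iy:=sy'+d_i(J_i*y-y),
\ee
where the $f_i$ are the per capita growth rates in \eqref{pp}. We consider \eqref{mf} in the space $X$ of bounded uniformly continuous maps $\R\to\R^3$, with the supremum norm $\|\cdot\|$. An initial datum, and the solution issued from it, are \emph{admissible} if each component is nonnegative and has a positive lower limit at $+\infty$. A \emph{front} is a bounded positive solution of \eqref{mf}, defined for all $t\in\R$, which tends to $(0,0,0)$ as $z\to-\infty$ and to $E_4$ as $z\to+\infty$, uniformly in $t$. By a \emph{forced wave} we always mean a stationary front. According to \cite[Theorem 1.1]{GHW} and its proof, for every $s>0$ there is a forced wave $\phi$ with $\phi\le(a-1,a-1,1)$.

For a single species in a monotone habitat, the analogous wave is unique and globally stable \cite{LWZ,WZ}; see \cite{BF} for local diffusion and \cite{DLL} for two competitors. Those problems have a comparison principle. For predator-prey systems there are existence results for forced waves \cite{CGG,GG,GHW} and results on spreading speeds \cite{CGG,TLRX}, but the dynamics near the edge of the habitat has, to our knowledge, remained undetermined. Guo and Shimojo \cite{GS} proved the stability of traveling waves for non-cooperative nonlocal systems with equal diffusivities, and left the unequal case open. For one predator and one prey diffusing in a fixed bounded interval, the co-existence state is unique \cite{LGP}. Lou and Xin \cite{LX} recently showed that it can undergo a Hopf bifurcation when the interaction coefficients vary in space. In \eqref{pp} the interactions are constant and weak, and the only heterogeneity is $\alpha$.

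Our main results are the following. We call a choice of $(d_i,r_i,J_i,\alpha)$ \emph{regular} if the above assumptions hold, the kernels are even, smooth and compactly supported, $\alpha$ is smooth and \emph{nondecreasing}, and $(d_1,r_1,J_1)=(d_2,r_2,J_2)$. By a \emph{hyperbolic attractor} of a vector field we mean a compact, invariant, asymptotically stable set which is the union of finitely many hyperbolic equilibria and of a (possibly empty) hyperbolic set without equilibria.

\begin{theorem}\label{th:attr}
Let $a,b,h,k$ satisfy \eqref{c1} and let $s>0$. Let $\Lambda$ be a hyperbolic attractor of a smooth vector field on $\R^m$, $m\ge1$. Then, for some regular choice, \eqref{mf} has a compact invariant set which consists of fronts, is asymptotically stable in $X$, and carries a flow orbit equivalent to the flow on $\Lambda$.
\end{theorem}

If $\Lambda$ is finite, we get arbitrarily many asymptotically stable forced waves. If $\Lambda$ is a closed orbit, we get a stable front which oscillates periodically, although the environment is stationary in the moving frame. If $\Lambda$ is a normally attracting manifold carrying the geodesic flow of a closed hyperbolic surface, we get a chaotic attractor of fronts. The constants $b,h,k$ may be as small as we please.

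The next theorem shows that there need not be any stable forced wave.

\begin{theorem}\label{th:none}
Let $a,b,h,k$ satisfy \eqref{c1} and let $s>0$. For some regular choice, \eqref{mf} has exactly one forced wave, and this wave is unstable. Moreover, the admissible data whose solutions converge in $X$ as $t\to+\infty$ form a meagre subset of the Baire space of all admissible data.
\end{theorem}

Both theorems are consequences of a description of all admissible solutions. Consider a competitive Lotka--Volterra vector field with immigration,
\be\label{G}
G_i(A):=\nu+A_i\Big(\mu_i-\sum_{j=1}^nc_{ij}A_j\Big),\qquad i=1,\dots,n,
\ee
where $n\ge1$, $\nu>0$, $\mu_i\in\R$, $c_{ij}\ge0$ and $c_{ii}=1$. Let $Q:=[0,\varrho]^n$, where $\varrho>0$ is such that $\nu+y(\mu_i-y/2)\le-1$ for all $y\ge\varrho$ and all $i$.

\begin{theorem}\label{th:red}
Let $a,b,h,k$ satisfy \eqref{c1}, let $s,\delta>0$, and let $G$ be as in \eqref{G}. There are a regular choice, a number $\eta>0$, a $C^1$ embedding $\Psi:Q\to X$, and a vector field $\tilde G$ pointing into $Q$ with $\|\tilde G-G\|_{C^1(Q)}<\delta$, such that the following holds.
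\begin{enumerate}
\item[(i)] If $A(t)\in Q$ solves $A'=\eta\tilde G(A)$, then $\Psi(A(t))$ solves \eqref{mf}. It is a front if $A(t)\in Q$ for all $t\in\R$.
\item[(ii)] For every admissible solution $\bu$ there is such a solution $A(t)$, defined for large $t$, for which $\|\bu(t)-\Psi(A(t))\|\to0$ exponentially. In particular, the forced waves are exactly the images of the zeros of $\tilde G$.
\item[(iii)] $\Psi$ maps compact asymptotically stable invariant sets to asymptotically stable sets in $X$. It maps a hyperbolic zero of $\tilde G$ to a hyperbolic fixed point of the time-one map of \eqref{mf}, with the same unstable dimension.
\end{enumerate}
\end{theorem}

When $h=k$, the subspace $\{u=v\}$ is invariant and contains $\Psi(Q)$. On it, $((1+h)u,w)$ solves the system with one predator, conversion rate $a$ and predation rate $B$. Taking $h$ small, we see that Theorems~\ref{th:attr}--\ref{th:red} also hold for this two-species system whenever $a>1$ and $aB<1$. This is the range in which its co-existence waves were constructed in \cite{CGG}.

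Lastly, a sufficiently fast shift rules out all these phenomena. Set
$$\bar f_1:=r_1(a-1),\quad\bar f_2:=r_2(a-1),\quad\bar f_3:=r_3,\qquad s^\sharp:=\inf_{\ld>0}\ \max_{1\le i\le3}\frac{d_i[I_i(\ld)-1]+\bar f_i}{\ld}.$$
The speed $s^\sharp$ is finite, and does not depend on $\alpha,b,h,k$.

\begin{theorem}\label{th:fast}
Assume \eqref{c1}, {\rm(J1)--(J3)} and {\rm($\alpha$1)--($\alpha$2)}. If $s>s^\sharp$, then the forced wave is unique, and every admissible solution converges to it in $X$.
\end{theorem}

Here the kernels may be different, non-symmetric and of unbounded support, and $\alpha$ need not be monotone. The proof uses the relative entropy of \cite{GS}. We integrate it against a family of weights instead of estimating it pointwise, and this allows unequal dispersals.

Let us explain the mechanism behind Theorem~\ref{th:red}. A monotone habitat, combined with a predator density that increases towards the favorable side, can leave $n$ isolated places in the rear of the front where the prey is just able to persist. We call them islands. Because of the drift term in $L_3$, the individuals on which an island depends sit at its leading edge, where the density is tiny, while most of its population lies behind them. Crowding thus has almost no effect on the island, whereas the whole population feeds the predators. This is why arbitrarily weak predation can dominate. The jumps of the predators couple the islands, and the drift turns an even kernel into an arbitrary non-symmetric matrix $(c_{ij})$.

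The examples use widely separated scales, and the fronts on the attractor differ from one another by a small amount in the norm of $X$. We make no claim about a prescribed kernel, nor about the optimality of $s^\sharp$. The strategy of realizing vector fields on invariant manifolds is due to Pol\'a\v{c}ik, see \cite{DP}. The use of fast auxiliary variables in Section~4 follows Vakulenko \cite{V}; see also \cite{KV} for Lotka--Volterra equations. Prey modes localized in distinct wells also appear in \cite{LX}.

\vskip3mm
\noindent{\bf Organization of the paper.} Section~2 collects comparison estimates and two known tools. Theorem~\ref{th:red} is proved in Section~3, and Theorems~\ref{th:attr} and~\ref{th:none} are deduced from it in Section~4. Section~5, which is independent of Sections~3 and~4, contains the proof of Theorem~\ref{th:fast}.

\section{Preliminaries}

In the original variable $x$, system \eqref{pp} is an ordinary differential equation in $X$. It is therefore locally well posed in both directions of time, whatever the sign of the data. Differential inequalities in the moving frame are understood along the lines $z+st={\rm const}$. We use freely the comparison principle for scalar equations and cooperative systems. It shows that admissible solutions are global, stay admissible, and satisfy
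\be\label{up}
\limsup_{t\to+\infty}\,\sup_\R w\le1,\qquad\limsup_{t\to+\infty}\,\sup_\R\max\{u,v\}\le a-1.
\ee
By \eqref{c1}, we can fix $\varpi>0$ such that
\be\label{p0}
w_0:=1-2b(a-1)-2\varpi>0,\qquad p_0:=aw_0-1-\max\{h,k\}(a-1)>0.
\ee
For large $t$, we then have $f_3\ge r_3(w_0+\varpi/2-w)$ wherever $\alpha\ge1-\varpi$. Likewise $f_i\ge r_i(p_0/2-u_i)$, $i=1,2$, wherever $w\ge w_0$. These inequalities will be combined with the next lemma.

\begin{lemma}\label{la:low}
Let $p,r>0$. Let $y\ge0$ be bounded and satisfy $y_t\ge L_iy+ry(p-y)$ for $z>Z$, $t\ge t_0$, with $\liminf_{z\to+\infty}y(z,t_0)>0$. Then
$$\liminf_{t\to+\infty}\inf_{z\ge Z}y\ge p-\frac{d_i}{r},\qquad\lim_{Z'\to+\infty}\liminf_{t\to+\infty}\inf_{z\ge Z'}y\ge p.$$
\end{lemma}

\begin{proof}
Dropping $J_i*y$, we get $(\partial_t-s\partial_z)y\ge ry(p-d_i/r-y)$. This gives the first inequality, and shows that $\inf_{z\ge Z}y(z,t_1)>0$ for some $t_1$. By (J2)--(J3), $L_ie^{-\ld z}\le0$ for some small $\ld>0$. Hence $\vartheta(t)\,p\,(1-e^{-\ld(z-Z)})^+$ is a subsolution if $\vartheta'=rp\vartheta(1-\vartheta)$ and $0<\vartheta<1$. Taking $\vartheta(t_1)$ small gives the second inequality.
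\end{proof}

We next recall the invariant manifold theorem with asymptotic phase \cite{CHT,CL}. It is usually stated with $F(0)=0$. The general case follows by appending the equation $\vartheta'=0$ and replacing $F(y)$ by $F(y)-F(0)+\vartheta F(0)$.

\begin{lemma}\label{la:im}
Let $\cA_0$ generate a $C_0$ semigroup on a Banach space $X$. Let $\Pi$ be a projection of finite rank such that, for $t\ge0$,
$$e^{t\cA_0}\Pi=\Pi e^{t\cA_0}=\Pi,\qquad\|\Pi\|\le K,\qquad\|e^{t\cA_0}(I-\Pi)\|\le Ke^{-\kappa t},$$
where $\kappa>0$. There are $\delta_0,K'>0$, depending only on $K$ and $\kappa$, with the following property. Let $F:X\to X$ have a Lipschitz derivative, and assume $\delta_F:=\|F(0)\|+{\rm Lip}\,F\le\delta_0$. Then the entire orbits of $y'=\cA_0y+F(y)$ which are $O(e^{\kappa|t|/2})$ as $t\to-\infty$ fill the graph $\cM$ of a $C^1$ map $H:\Pi X\to\ker\Pi$, and $\|H(0)\|+{\rm Lip}\,H\le K'\delta_F$. For every solution $y$ there is a solution $\hat y$ on $\cM$ with
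\be\label{track}
\|y(t)-\hat y(t)\|\le K'e^{-\kappa t/2}\,{\rm dist}(y(0),\cM),\qquad t\ge0.
\ee
\end{lemma}

Finally, we need Harris' ergodic theorem, in the form given in \cite{HM}.

\begin{lemma}\label{la:harris}
Let $\mathcal P$ be a Markov kernel on $\R$, and let $V\ge0$ satisfy $\mathcal PV\le\gamma V+K$ with $0<\gamma<1$. Suppose that, on each sublevel set of $V$, the measures $\mathcal P(z,\cdot)$ are bounded below by a common nonzero measure. Then $\mathcal P$ has a unique invariant probability measure $\pi$. Moreover $\pi(V)<\infty$, and there are $C,c>0$ such that $|\mathcal P^jy-\pi(y)|\le Ce^{-cj}(1+V)$ for all $j$ whenever $|y|\le1+V$.
\end{lemma}

\section{Proof of Theorem~\ref{th:red}}

After rescaling $x$, we may assume that $s=1$. After a small change of $G$, which does not affect $Q$, we may assume that all $c_{ij}$ are positive.

The construction involves three small parameters $d,\ep,\eta$ and a large one $D$. They are chosen in this order, each depending on the previous ones, and all statements below are understood in this regime. The letters $C_0,c_0$ denote positive constants independent of the four parameters. The letters $C,c$, and the constants implicit in $O(\eta)$, may depend on $d$ and $\ep$, but not on $\eta$ or $D$. Quantities $o(1)$ tend to $0$ as $D\to+\infty$, the other parameters being fixed. We take
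$$r_1=r_2=1,\qquad r_3=R:=D^3,\qquad\sigma:=\eta/R.$$

\subsection{Construction of the coefficients}

Let $\beta$ be a smooth even probability density, positive in $(-1,1)$ and zero elsewhere, and set $\beta_l(z):=\beta(z/l)/l$. Fix $\iota\in(0,1/2)$ with $e^{-3(a+1)\iota}>1-\varpi/2$. Fix a smooth nondecreasing function $W$ such that
$$W(z)=w^*e^z\ \hbox{ for }z\le-\iota,\qquad W(z)=w^*\ \hbox{ for }z\ge\iota.$$
With $z_0:=-1-\ln(2a)$, we have $aW\le1/2$ in $(-\infty,z_0]$.

For the predators, let $\Delta_{ij}:=(2^i-2^j)D$. The numbers $2^i-2^j$, $i\ne j$, are distinct and nonzero. Set
\be\label{K}
\cK(z):=\beta_{8D^2}(z)+\sum c_{ij}\big[\beta(z-\Delta_{ij}-2)+\beta(z+\Delta_{ij}+2)\big],
\ee
where the sum runs over all pairs $i\ne j$ and the pair $(1,1)$. This function is even. We take $d_1=d_2:=d\|\cK\|_{L^1}\le C_0d$ and $J_1=J_2:=\cK/\|\cK\|_{L^1}$. We also write
$$\cD_1y=\cD_2y:=L_1y=y'+d\,\cK*y-d_1y.$$

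\begin{lemma}\label{la:U}
The equation $\cD_1U+U(aW-1-U)=0$ has a smooth positive nondecreasing solution such that $U(-\infty)=0$ and $U\to P$ exponentially at $+\infty$. Moreover:
\begin{enumerate}
\item[(a)] $U(z)\ge(P-d_1)e^{-(a+1)(\iota-z)^+}$ and $U(z)\le C_0(d+e^{z/2})$ in $\R$;
\item[(b)] $m_1=m_2:=aW-1-U$ satisfies $m_1\le d_1$ in $\R$ and $m_1\le-1/2$ in $(-\infty,z_0]$;
\item[(c)] $U'\ge c_0dD^{-2}$ in $[-3D^2,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant $P$ is a supersolution. The solution of $y'+y(aW-1-d_1-y)=0$ which equals $P-d_1$ in $[\iota,+\infty)$ is a positive subsolution below $P$. For a large constant $K$, iterate the map
$$y\mapsto(K-\partial_z)^{-1}\big[Ky+d\,\cK*y-d_1y+y(aW-1-y)\big],$$
starting from $P$. We obtain a nonincreasing sequence of nondecreasing functions, all above the subsolution. Its limit $U$ is a solution, and its limits at $\pm\infty$ can only be $P$ and $0$. In $[\iota,+\infty)$ we have $\cD_1(P-U)=U(P-U)$. Since $\cD_1e^{-\ld z}\le0$ for small $\ld>0$, the maximum principle bounds $P-U$ by a multiple of $e^{-\ld z}$.

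The equation gives $U'\le(a+1)U$ in $\R$, and $U'\ge U/2-d_1P$ in $(-\infty,z_0]$. Integration gives (a). Next, $Um_1=-U'-d\,\cK*U+d_1U\le d_1U$, which gives (b).

Differentiating the equation, we get $U''\le C_0U'-d\,\beta_{8D^2}*U'$. Since $U'$ is bounded,
$$U'(z)\ge d\int_z^{z+1}e^{-C_0(\xi-z)}(\beta_{8D^2}*U')(\xi)\,d\xi\ge c_0dD^{-2}\big[U(1)-U(-D^2)\big]$$
for $z\in[-3D^2,2]$. By (a), the last bracket is at least $P/2$. This proves (c).
\end{proof}

The interval $[-2D^2,-D^2]$ contains at least $c_0D$ disjoint intervals of length $2^{n+1}D$. On one of them, say $I_*=[z_*,z_*+2^{n+1}D]$, the oscillation of $U$ is at most $C_0/D$. We set
$$z_j:=z_*+2^jD\quad(1\le j\le n),\qquad U_*:=U(z_*).$$
Then $z_i-z_j=\Delta_{ij}$, and $c_0d\le U_*\le C_0d$ by (a) and (c). The islands will be located at the points $z_j$.

We turn to the prey. Set
$$\cD_3y:=y'+\ep^{-1}(\beta_\ep*y-y),\qquad g(\ld):=\int_\R\beta(\xi)e^{\ld\xi}d\xi-1-\ld,$$
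so that $\cD_3e^{-\ld z/\ep}=\ep^{-1}g(\ld)e^{-\ld z/\ep}$. The function $g$ is strictly convex, $g(0)=0$, $g'(0)=-1$ and $g(+\infty)=+\infty$. Let $M:=\ep^{-1}g(-\ep)\in[1,2]$. Then
\be\label{exp}
\cD_3e^z=Me^z,\qquad(\cD_3-M)e^{\pm z/2}\le-\tfrac12e^{\pm z/2}.
\ee
The smooth function $m_3:=-\cD_3W/W$ equals $-M$ for $z\le-2\iota$ and $0$ for $z\ge2\iota$.

The next lemma describes one island. Part (b) expresses the separation between the leading edge, which carries $\pi$, and the bulk of the population $\varphi$. We write $\Theta(z):=e^z\mathbf 1_{\{z<0\}}$.

\begin{lemma}\label{la:isl}
There are a smooth function $0<\varphi\le\min\{1,Ce^{-|z|}\}$, a function $q\in C_c^\infty(-1,1)$ and a probability measure $\pi$, depending only on $\ep$, such that $(\cD_3-M+q)\varphi=0$ and the following holds. Let $T(t)$ be the semigroup generated by $\cD_3-M+q$, and let $\ell(y):=\pi(y/\varphi)$.
\begin{enumerate}
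\item[(a)] $\ell\circ T(t)=\ell$, $\ \ell(\cosh(z/2))<\infty$, and $\|T(t)y-\ell(y)\varphi\|\le Ce^{-ct}\|y\|$.
\item[(b)] As $\ep\to0$, we have $\varphi\to\Theta$ in $L^1(\R)$, $\pi\to\delta_0$ weakly, and $\pi(\varphi)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ld_*>0$ be the minimum point of $g$, and set $\ld_1:=\min\{\ld_*/2,-g(\ld_*)/4\}$. Let $\ld_\ep>\ld_*$ solve $g(\ld_\ep)=g(-\ep)$. Then $\ld_*+c_0\le\ld_\ep\le C_0$. Choose $\ln\varphi$ smooth and concave, equal to $z$ for $z\le-\sqrt\ep-\ep$, with slope $-\ld_1/\ep$ in $[-\sqrt\ep,0]$ and slope $-\ld_\ep/\ep$ in $[\ep,+\infty)$. Then $\varphi\le1$, $\varphi\le Ce^{-|z|}$, $\varphi(0)\le e^{-\ld_1/\sqrt\ep}$, and $\varphi\to\Theta$ in $L^1$. The function $q:=M-\cD_3\varphi/\varphi$ vanishes outside $[-\sqrt\ep-2\ep,2\ep]$.

We use the following consequence of the comparison principle. If $f>0$ grows at most exponentially, then
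\be\label{lyap}
(\cD_3-M+q)f\le-c'f+C'\varphi\quad\Longrightarrow\quad T(t)f\le e^{-c't}f+(C'/c')\varphi.
\ee

The operators $\mathcal P_ty:=T(t)(\varphi y)/\varphi$ form a Markov semigroup. Taking $f=1$ in \eqref{lyap}, we get $\mathcal P_1V\le e^{-1}V+C$ for $V:=1/\varphi$. The sublevel sets of $V$ are compact. The kernel of $T(1)$ dominates $e^{-C}\sum_{j\ge1}\beta_\ep^{*j}(z+1-\xi)/j!$, which is bounded below by a positive constant on each compact subset of $\R^2$. So Lemma~\ref{la:harris} applies to $\mathcal P_1$. By uniqueness, $\pi$ is invariant under every $\mathcal P_t$. Multiplying the estimate of that lemma by $\varphi$ gives the convergence in (a).

In the situation of \eqref{lyap}, apply this convergence to $\min\{f,j\}$ and let $j\to\infty$. We obtain $\ell(f)\le C'/c'$. In view of \eqref{exp}, the choice $f=\cosh(z/2)$ completes the proof of (a).

Now take $f=e^{-\ld_*z/\ep}$. We have
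$$\ep(q-M)=-\ep(\ln\varphi)'+1-\frac{\beta_\ep*\varphi}{\varphi}.$$
This is at most $C_0$ everywhere, and negative for $z\ge2\ep$. It is at most $2\ld_1$ for $z\le-\ep$, because $\ep|(\ln\varphi)'|\le\ld_1$ in $(-\infty,0]$. Since $f\le C_0\varphi/\varphi(0)$ in $[-\ep,2\ep]$, it follows that
$$\ep(\cD_3-M+q)f\le\tfrac12g(\ld_*)f+C_0\varphi/\varphi(0).$$
Therefore $\pi(\varphi(0)f/\varphi)\le C_0$. For $z\le0$ we have $\varphi(0)f/\varphi\ge e^{\ld_1|z|/\ep}\ge\varphi/\varphi(0)$. For $z\ge0$ we have $\varphi(0)f/\varphi\ge c_0e^{(\ld_\ep-\ld_*)z/\ep}$ and $\varphi\le\varphi(0)$. Hence $\pi(e^{c_0|z|/\ep})\le C_0$ and $\pi(\varphi)\le C_0\varphi(0)$, which proves (b).
\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $\pi(\chi)=1$. We denote by $\varphi_j,q_j,\chi_j,\pi_j,\ell_j,T_j$ the translates of these objects to the point $z_j$. Let $S:=\bigcup_j[z_j-1,z_j+1]$, and define
\be\label{alpha}
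\hat q:=\sum_{j=1}^n(q_j+\eta\mu_j\chi_j),\qquad\alpha:=BU+W+\frac{m_3+\hat q}{R}.
\ee
The function $(m_3+\hat q)'$ is bounded by $C$ and supported in $[-2D^2,2]$. Since $R=D^3$, Lemma~\ref{la:U}(c) shows that $\alpha$ is nondecreasing. Moreover $\alpha(-\infty)=-M/R<0$, and $\alpha$ converges exponentially to $BP+w^*=1$ at $+\infty$.

Finally, let $c_\beta:=(\beta*\Theta*\Theta*\Theta)(-2)>0$ and
\be\label{chat}
\hat c:=aBc_\beta\,d\,U_*\in[c_0d^2,C_0d^2],\qquad\hat\nu:=\frac{\nu}{\hat c\,\ell(1)\,(\beta_{8D^2}*W)(z_*)}\le C.
\ee
We define $d_3$ and $J_3$ by $d_3J_3:=\ep^{-1}\beta_\ep+\hat\nu\eta\sigma\beta_{8D^2}$. Thus
$$L_3y=\cD_3y+\hat\nu\eta\sigma(\beta_{8D^2}*y-y).$$
The choice of $(d_i,r_i,J_i,\alpha)$ is now complete, and it is regular.

\subsection{A priori bounds}

We write
$$\bu=(\theta_1U,\theta_2U,W)+\sigma y,\qquad y=(y_1,y_2,y_3),\qquad\fa:=\begin{pmatrix}1&k&-a\\h&1&-a\\b&b&1\end{pmatrix}.$$
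Since $\theta_1+k\theta_2=h\theta_1+\theta_2=1$, the growth rates are
\be\label{rates}
f_i=m_i-\sigma(\fa y)_i\quad(i=1,2),\qquad f_3=m_3+\hat q-\eta(\fa y)_3.
\ee
Hence \eqref{mf} is equivalent to
\be\label{dev}
\partial_ty_i=\cD_iy_i+m_iy_i-p_i(\fa y)_i+\omega_i,\qquad i=1,2,3,
\ee
with
\be\label{coef}
p=(u,v,Rw),\qquad\omega_1=\omega_2=0,\qquad\omega_3=\sigma^{-1}\hat qw+\hat\nu\eta(\beta_{8D^2}*w-w).
\ee

There is $\underline c>0$, independent of the four parameters, such that the condition
\be\label{plow}
p_i\ge0\ \hbox{ in }\R,\qquad p_1,p_2\ge\underline c\ \hbox{ for }z\ge z_0,\qquad p_3\ge\underline cR\ \hbox{ for }z\ge-2\iota
\ee
holds for $p=(\theta_1U,\theta_2U,RW)$, and also for $p=(u,v,Rw)$ when $\bu$ is admissible and $t$ is large. The first case follows from Lemma~\ref{la:U}(a). For the second, that lemma and the choice of $\iota$ give $\alpha\ge1-\varpi$ for $z\ge-2\iota$. Since $d_3/R=o(1)$, Lemma~\ref{la:low} yields first $w\ge w_0$ and then $u,v\ge p_0/4$ on this half-line, for large $t$. The inequality $(\partial_t-\partial_z)u_i\ge-C_0u_i$, $i=1,2$, extends a lower bound to $z\ge z_0$.

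We now regard \eqref{dev} as a linear system with given coefficients, and use the weight
$$\Omega_D(z):=D^{-1/2}+\exp\big(-D^{-3/2}|z-z_*|\big).$$
It satisfies $\Omega_D\ge1/2$ in $I_*$, and $\Omega_D\le2D^{-1/2}$ for $z\ge-D^2/2$.

\begin{lemma}\label{la:con}
There is $\kappa>0$, independent of the four parameters, with the following property. Let $p$ be bounded and satisfy \eqref{plow}. Let $\Omega=1$ or $\Omega=\Omega_D$, and assume that $|\omega_i|\le N(1+p_i)\Omega$ for all $i$. Then every solution of \eqref{dev} in $X$ satisfies
$$|y_i(z,t)|\le C_0\big(e^{-\kappa t}\|y(0)\|+N\Omega(z)\big).$$
\end{lemma}

\begin{proof}
By \eqref{c1}, we can choose $\xi_1=\xi_2=1$ and $2b<\xi_3<(1-\max\{h,k\})/a$. There is then $\vartheta\in(0,1-k)$ such that $\xi_i-\sum_{j\ne i}|\fa_{ij}|\xi_j\ge\vartheta\xi_i$ for all $i$. By Lemma~\ref{la:U}(b), the properties of $m_3$ and \eqref{plow}, there is $\kappa>0$ such that
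\be\label{damp}
m_i-\vartheta p_i\le-2\kappa(1+p_i)\quad\hbox{in }\R,\qquad i=1,2,3.
\ee

We claim that $\cD_i\Omega\le\kappa\Omega$. This is clear for $\Omega=1$. The function $\ln\Omega_D$ is $D^{-3/2}$-Lipschitz, and $\beta_{8D^2}*\Omega_D\le C_0D^{-1/2}$. The other terms of $\cK$ are supported in $[-C_0D,C_0D]$. Hence $\cD_1\Omega_D\le(C_0d+o(1))\Omega_D$ and $\cD_3\Omega_D\le o(1)\Omega_D$, as claimed.

The functions $|y_i|$ form a subsolution of the cooperative system
$$\partial_tY_i=\cD_iY_i+(m_i-p_i)Y_i+p_i\sum_{j\ne i}|\fa_{ij}|Y_j+N(1+p_i)\Omega.$$
By the above, $C_0\xi_i(e^{-\kappa t}\|y(0)\|+N\Omega)$ is a supersolution for $C_0$ large.
\end{proof}

\begin{lemma}\label{la:abs}
There is $K_0$, independent of $\eta$ and $D$, such that every admissible solution satisfies $\|y(t)\|\le K_0$ and $y_3\ge-C\eta$ for large $t$.
\end{lemma}

\begin{proof}
All inequalities below hold for $t$ large enough. In \eqref{coef}, the first term of $\omega_3$ equals $\eta^{-1}\hat qp_3$, so it is bounded by $C\eta^{-1}p_3\Omega_D$. The second term is $O(\eta)$. By linearity and Lemma~\ref{la:con},
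$$|y_i|\le C(\eta^{-1}\Omega_D+\eta).$$
In particular $\sigma\|y\|=o(1)$, and $y_3\ge-C\eta$ for $z\ge-D^2/2$. For $z\le-D^2/2$, the inequality $w\ge0$ gives $y_3\ge-W/\sigma\ge-\eta$. So $y_3\ge-C\eta$ everywhere.

Next we bound the predators from below. Let $\tilde y:=y_1/\theta_1-y_2/\theta_2=(u/\theta_1-v/\theta_2)/\sigma$. Since $\theta_1(1-h)=\theta_2(1-k)$, we have
$$\partial_t\tilde y=\cD_1\tilde y+\big[m_1-\sigma(\fa y)_1-(1-k)v\big]\tilde y.$$
The bracket is at most $-\kappa$ by \eqref{damp}, so $\|\tilde y(t)\|\to0$. As $(\fa y)_1=y_1/\theta_1-k\theta_2\tilde y-ay_3$, it follows that
$$\partial_ty_1\ge\cD_1y_1+(m_1-u/\theta_1)y_1-C\eta,\qquad m_1-u/\theta_1\le-2\kappa.$$
Hence $y_1\ge-C\eta$, and then $y_2\ge-C\eta$.

We can now bound the prey from above. We have $p_3=RW+\eta y_3\ge0$, $\sigma^{-1}\hat qw=\hat qy_3+\hat qW/\sigma$, and $\|\hat qW/\sigma\|=o(1)$. Therefore, for some $C_1$ independent of $\eta$ and $D$,
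\be\label{sub}
\partial_ty_3\le(\cD_3+m_3+\hat q)y_3-(RW+\eta y_3)(y_3-C_1\eta)+C_1\eta.
\ee
Let $Y:=K\sum_j\varphi_j+2C_1\eta$ and $\ld\ge1$. We use the following facts:
\begin{itemize}
\item $\ld Y-C_1\eta\ge\ld Y/2$ and $m_3+M\le RW/2$ in $\R$;
\item $|(\cD_3-M+\hat q)\varphi_j|=|\hat q-q_j|\varphi_j\le C\eta\mathbf 1_S$;
\item $Y\ge cK$ in $S$.
\end{itemize}
They show that the right-hand side of \eqref{sub}, evaluated at $\ld Y$, is at most
$$\ld\eta\Big[-2C_1+\mathbf 1_S\big(C(K+1)-\tfrac12c^2K^2\big)\Big]+C_1\eta.$$
This is at most $-\ld C_1\eta$ for some $K$ independent of $\eta$ and $D$. Thus $(1+\ld_0e^{-\kappa't})Y$ is a supersolution for small $\kappa'>0$ and every $\ld_0>0$. Since $\inf Y>0$, we conclude that $y_3\le C$.

Now $|\omega_3|\le C$, and Lemma~\ref{la:con} with $\Omega=1$ gives the constant $K_0$.
\end{proof}

\subsection{The linear problem}

Let $\cB$ be the operator on the right of \eqref{dev} for $p=(\theta_1U,\theta_2U,RW)$ and $\omega=0$. Set
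$$\cA y:=\cB y+\Big(0,0,\sum_jq_jy_3\Big).$$
Lemma~\ref{la:con} gives $\|e^{t\cB}\|\le C_0e^{-\kappa t}$, hence $\|e^{t\cA}\|\le C_0e^{Ct}$. Since $W\le2e^{z/2}$ and $m_3+M$ vanishes for $z\le-2\iota$, we can write
\be\label{Gamma}
(\cB y)_3=(\cD_3-M)y_3+\Gamma y,\qquad|\Gamma y|(z)\le CRe^{z/2}\|y\|.
\ee
Define
$$\Phi_j:=(-\cB)^{-1}(0,0,q_j\varphi_j)=(\theta_1U_j,\theta_2U_j,W_j).$$
The first two components have this form because $\tilde y:=\Phi_{j,1}/\theta_1-\Phi_{j,2}/\theta_2$ solves $\cD_1\tilde y+[m_1-(1-k)\theta_2U]\tilde y=0$, and thus vanishes by \eqref{damp}. Moreover
\be\label{Uj}
\cD_1U_j+(m_1-U)U_j+aUW_j=0.
\ee
Lemma~\ref{la:con} gives $|\Phi_j|\le C\Omega_D$. Also $(M-\cD_3)(W_j-\varphi_j)=\Gamma\Phi_j$, so $|W_j-\varphi_j|\le CRe^{z/2}$ by \eqref{exp}. Using the first bound for $z\ge-D^2/2$ and the second for $z\le-D^2/2$, we get
\be\label{Wj}
\|W_j-\varphi_j\|=o(1),\qquad\|\cA\Phi_j\|=\Big\|\sum_iq_iW_j-q_j\varphi_j\Big\|=o(1).
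\ee

We let $\ell_j$ act on $X$ through the third component. Then $\ell_i(\Phi_j)=\delta_{ij}+o(1)$. There are thus linear combinations $\hat\ell_i=\ell_i+o(1)$ of $\ell_1,\dots,\ell_n$ with $\hat\ell_i(\Phi_j)=\delta_{ij}$. Set $\Pi y:=\sum_j\hat\ell_j(y)\Phi_j$.

\begin{lemma}\label{la:lin}
The operator $\cA_0:=(I-\Pi)\cA(I-\Pi)$ differs from $\cA$ by a bounded operator of norm $o(1)$. It satisfies the assumptions of Lemma~\ref{la:im}, with constants independent of $\eta$ and $D$.
\end{lemma}

\begin{proof}
For each $j$, \eqref{Gamma} gives
\be\label{loc}
(\cA y)_3=(\cD_3-M+q_j)y_3+\Gamma_jy,\qquad|\Gamma_jy|(z)\le o(1)\cosh\Big(\frac{z-z_j}{2}\Big)\|y\|,
\ee
where $\Gamma_jy:=\Gamma y+\sum_{i\ne j}q_iy_3$. Indeed, $Re^{z_j/2}=o(1)$, and $|z_i-z_j|\ge2D$ for $i\ne j$. By Lemma~\ref{la:isl}(a), the functional $\ell_j\circ\cA=\ell_j\circ\Gamma_j$ is bounded, with norm $o(1)$. Together with \eqref{Wj}, this proves the first assertion. Clearly $\cA_0\Pi=\Pi\cA_0=0$.

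Let $y(t)=e^{t\cA}y^0$, with $\|y^0\|\le1$ and $\Pi y^0=0$, and fix $\tau>0$. Since $\ell_j(y^0)=0$, we have $\|T_j(t)y_3^0\|\le Ce^{-ct}$. By \eqref{loc}, \eqref{exp} and comparison,
$$|y_3(t)-T_j(t)y^0_3|\le o(1)\cosh\Big(\frac{z-z_j}{2}\Big)\quad\hbox{for }0\le t\le\tau.$$
Hence $\|q_jy_3(t)\|\le Ce^{-ct}+o(1)$ on $[0,\tau]$. Duhamel's formula for $\cB$ now gives $\|y(\tau)\|\le Ce^{-c\tau}+o(1)$, with $C,c$ independent of $\tau$. Choosing first $\tau$ and then $D$ large, we obtain $\|e^{\tau\cA_0}(I-\Pi)\|\le1/2$. The exponential decay follows by iteration.
\end{proof}

The next lemma identifies the effect of the $j$-th island on the $i$-th one.

\begin{lemma}\label{la:mat}
The numbers $c^\sharp_{ij}:=\big[\delta_{ij}\pi(\varphi)+B\pi_i(U_j)\big]/\hat c$ satisfy
$$|c^\sharp_{ij}-c_{ij}|\le C_0d+\epsilon(d,\ep)+o(1),$$
where $\epsilon(d,\ep)\to0$ as $\ep\to0$ for fixed $d$.
\end{lemma}

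\begin{proof}
Let $V:=U-m_1+d_1$, so that $V\ge2\kappa$ by \eqref{damp}. Let $\cR:=(V-\partial_z)^{-1}$, that is,
$$\cR f(z)=\int_z^{+\infty}e^{-\int_z^\xi V}f(\xi)\,d\xi.$$
Equation \eqref{Uj} reads $U_j=\cR(aUW_j)+d\,\cR(\cK*U_j)$. By \eqref{Wj} and the choice of $I_*$, we have $\|UW_j-U_*\varphi_j\|=o(1)$. Since $\|\cR\|\le C_0$ and $\varphi\le1$, it follows that
\be\label{neu}
\Big\|\frac{U_j}{aU_*}-\cR\varphi_j-d\,\cR(\cK*\cR\varphi_j)\Big\|\le C_0d^2+o(1).
\ee

For the first term, $0\le\cR\varphi_j(z)\le\int_z^{+\infty}e^{-2\kappa(\xi-z)}\varphi_j(\xi)d\xi$. So $\pi_i(\cR\varphi_j)=o(1)$ if $i\ne j$. If $i=j$, it is at most $\int\pi(dz)\int_z^{+\infty}\varphi$, which tends to $\int_0^{+\infty}\Theta=0$ as $\ep\to0$ by Lemma~\ref{la:isl}(b).

For the second term, note that $(1-\partial_z)^{-1}f=\Theta*f$, whence
$$\cR f-\Theta*f=\cR\big[(1-V)\,\Theta*f\big].$$
By Lemma~\ref{la:U}(a), $|1-V|\le C_0(d+\min\{1,e^{z/2}\})$. Therefore $|\cR f-\Theta*f|\le(C_0d+o(1))\|f\|$ for $z\le-D^2/2$. Since $\Theta*\varphi_j=o(1)$ for $z\ge-D^2/2$, we also have $\|\cR\varphi_j-\Theta*\varphi_j\|\le C_0d+o(1)$. Thus, up to an error $C_0d+o(1)$, the number $\pi_i(\cR(\cK*\cR\varphi_j))$ equals
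\be\label{int}
\int_\R(\cK*\Theta*\Theta*\varphi)(z+\Delta_{ij})\,\pi(dz).
\ee
By \eqref{K}, $\cK(\cdot+\Delta_{ij})$ converges boundedly to $c_{ij}\beta(\cdot-2)+c_{ji}\beta(\cdot+2)$ as $D\to+\infty$. This includes the case $i=j$, because $c_{ii}=c_{11}$. Letting $D\to+\infty$ and then $\ep\to0$, we see that \eqref{int} tends to
$$c_{ij}(\beta*\Theta*\Theta*\Theta)(-2)+c_{ji}(\beta*\Theta*\Theta*\Theta)(2)=c_\beta c_{ij}.$$
Here the second term vanishes because $\Theta$ is supported in $(-\infty,0]$. We conclude by \eqref{neu}, \eqref{chat} and the fact that $\pi(\varphi)\to0$.
\end{proof}

Let $G^\sharp$ be the field \eqref{G} with $c^\sharp_{ij}$ in place of $c_{ij}$. We now fix $d$ and $\ep$ such that, for $D$ large,
$$\|G^\sharp-G\|_{C^1(Q)}<\delta/2,\qquad c^\sharp_{ij}>0,\qquad c^\sharp_{ii}>1/2.$$

\subsection{The invariant manifold}

System \eqref{dev}--\eqref{coef} can be written as $y'=\cA y+N(y)$, where $N_i=-\sigma y_i(\fa y)_i$ for $i=1,2$, and
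$$N_3=\eta\Big[\sum_j\mu_j\chi_jy_3-y_3(\fa y)_3+\hat\nu(\beta_{8D^2}*W-W)\Big]+\frac{\hat qW}{\sigma}+\hat\nu\eta\sigma(\beta_{8D^2}*y_3-y_3).$$
We use the coordinates $A_j:=\hat c\,\hat\ell_j(y)$. Fix $K_1>\varrho$, independent of $\eta$ and $D$, such that $\max_j|A_j|<K_1$ whenever $\|y\|\le K_0+1$, and set $Q_1:=[-K_1,K_1]^n$. Fix $K_2>K_0+1$, also independent of $\eta$ and $D$, such that $\|\hat c^{-1}\sum_jA_j\Phi_j\|\le K_2-2$ in $Q_1$.

In the quadratic terms of $N$, we replace each $y_i$ by $\varkappa(y_i)$, where $\varkappa\in C_c^\infty(\R)$ is the identity on $[-K_2,K_2]$. The equation becomes $y'=\cA_0y+F(y)$, where $F$ has a Lipschitz derivative and $\|F(0)\|+{\rm Lip}\,F\le C\eta$. It coincides with the original equation for $\|y\|\le K_2$. Lemmas~\ref{la:im} and~\ref{la:lin} provide an invariant manifold $\cM$, parametrized by
$$y(A)=\hat c^{-1}\sum_jA_j\Phi_j+O(\eta)\quad\hbox{in }C^1(Q_1;X).$$
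In particular $\|y(A)\|\le K_2-1$ in $Q_1$. We set
$$\Psi(A):=(\theta_1U,\theta_2U,W)+\sigma y(A).$$

The closed subspace of functions vanishing at $\pm\infty$ contains the $\Phi_j$, and is preserved by $F$ and $e^{t\cA_0}$. Applying Lemma~\ref{la:im} in this subspace, we see that it contains $\cM$. Hence $\Psi(A)$ has the limits $(0,0,0)$ and $E_4$, uniformly for $A$ in the compact set $Q$. When $h=k$, the same argument shows that $\cM\subset\{y_1=y_2\}$.

The flow on $\cM$ is $A'=\eta\tilde G(A)$, where $\tilde G_i(A):=\eta^{-1}\hat c\,\hat\ell_i(F(y(A)))$. To compute it, we use \eqref{Wj} and the relations
\begin{gather*}
(\fa\Phi_j)_3=BU_j+W_j,\qquad\ell_i(\varphi_jf)=\delta_{ij}\pi_i(f)+o(1)\|f\|,\\
\pi_i(\chi_j)=\delta_{ij}+o(1),\qquad\pi_i(\varphi_j)=\delta_{ij}\pi(\varphi)+o(1),\\
\ell_i(\beta_{8D^2}*W-W)=\ell(1)(\beta_{8D^2}*W)(z_*)+o(1).
\end{gather*}
The last one holds because $(\beta_{8D^2}*W)'$ is bounded by $C_0D^{-2}$ and $|z_i-z_*|\le C_0D$. The last two terms of $N_3$, and $\cA-\cA_0$, contribute $o(1)$. In view of \eqref{chat} and the definition of $c^\sharp_{ij}$, we get
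$$\tilde G=G^\sharp+O(\eta)+o(1)\quad\hbox{in }C^1(Q_1).$$
Thus $\|\tilde G-G\|_{C^1(Q)}<\delta$. Furthermore, at the points of $Q_1$ whose coordinates are all at least $-C\eta$, we have
\be\label{inw}
\tilde G_i(A)\ge\nu/2\ \hbox{ if }A_i\le c,\qquad\tilde G_i(A)\le-1/2\ \hbox{ if }A_i\ge\varrho.
\ee
In particular $\tilde G$ points into $Q$.

\begin{proof}[End of the proof of Theorem~\ref{th:red}]
(i) Only the positivity of entire orbits remains to be shown. If $A(t)\in Q$ for all $t\in\R$, then $A_i\ge c$ by \eqref{inw}. So $y_3\ge c-C\eta>0$ in $S$, and $w>0$ in $S\cup[-2\iota,+\infty)$. Outside this set, \eqref{rates} gives $f_3=-M+O(\eta)\le-1/2$. The negative part of $w$ is therefore a bounded entire subsolution of $\partial_tY=L_3Y-Y/2$, and it vanishes. Similarly, $u,v>0$ for $z\ge z_0$ and $f_1,f_2\le-1/4$ for $z\le z_0$, so $u,v\ge0$. Finally, $(\partial_t-\partial_z)u_i$ is bounded below by a constant multiple of $u_i$. This carries strict positivity from large $z$ to all of $\R$.

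(ii) By Lemma~\ref{la:abs}, an admissible solution solves the modified equation for large $t$. By \eqref{track}, it is exponentially close to an orbit $y(A(t))$ on $\cM$. For large $t$ we have $\|y(A(t))\|\le K_0+1$, so $A(t)\in Q_1$. We also have $A_i(t)\ge-C\eta$, since $y_3\ge-C\eta$ and $\ell_i$ is positive. By \eqref{inw}, $A(t)$ enters $Q$ and stays there. If the solution converges in $X$, and in particular if it is stationary, then $A(t)$ converges, and its limit is a zero of $\tilde G$.

(iii) The two equations coincide near $y(Q)$, so the first assertion follows from \eqref{track}. At a zero $A$ of $\tilde G$, the derivative of the time-one map is $\exp(\cA_0+DF(y(A)))=e^{\cA_0}+O(\eta)$. By Lemma~\ref{la:lin}, its spectrum consists of $n$ eigenvalues close to $1$, counted with multiplicity, and a compact subset of the open unit disc. The tangent space of $\cM$ is invariant, and the derivative acts on it as $\exp(\eta D\tilde G(A))$. This accounts for the $n$ eigenvalues, and completes the proof.
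\end{proof}

\section{Proofs of Theorems~\ref{th:attr} and~\ref{th:none}}

\subsection{Hyperbolic attractors: proof of Theorem~\ref{th:attr}}

Hyperbolic attractors persist, up to orbit equivalence, under $C^1$-small perturbations of the vector field \cite[Chapter 18]{KH}. Every compact invariant subset of $[0,+\infty)^n$ for a field \eqref{G} lies in the interior of $Q$. By Theorem~\ref{th:red}, it therefore suffices to find a field \eqref{G} with a hyperbolic attractor in $(0,+\infty)^n$ which is orbit equivalent to $\Lambda$.

Let $F$ be the given vector field. After a translation, $\Lambda$ lies in the interior of a compact box $\mathcal O\subset(0,+\infty)^m$. The functions $x\mapsto(1+\xi\cdot x)^{-1}$, $\xi\in[0,+\infty)^m$, span a dense subspace of $C^1(\mathcal O)$. Indeed, their closed span contains all their derivatives with respect to $\xi$ at $\xi=0$, hence all monomials. Approximating $(F_i(x)-1)/x_i$, we may thus assume that
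$$F_i(x)=1+x_i\sum_l\frac{\gamma_{il}}{1+\xi_l\cdot x}\quad\hbox{in }\mathcal O,$$
with a finite sum and real coefficients $\gamma_{il}=\gamma_{il}^+-\gamma_{il}^-$. For $\epsilon>0$, consider the system
\be\label{sf}
\begin{cases}
x_i'=1+x_i\sum_l\big[\gamma_{il}^+(2-2\hat y_l)-\gamma_{il}^-y_l\big],\\
\epsilon y_l'=1-y_l(1+\xi_l\cdot x),\\
\epsilon\tilde y_l'=1-\tilde y_l(\tfrac12+\xi_l\cdot x),\\
\epsilon\hat y_l'=1-\hat y_l(1+\tfrac12\tilde y_l).
\end{cases}
\ee
For fixed $x\in\mathcal O$, the fast equations have a unique equilibrium. It is positive and satisfies $y_l=2-2\hat y_l=(1+\xi_l\cdot x)^{-1}$. The Jacobian matrix there is triangular with negative diagonal. So the critical manifold is normally attracting, and the reduced field is $F$.

By Fenichel's theorem \cite{F}, for small $\epsilon$ system \eqref{sf} has a nearby normally attracting, locally invariant graph over $\mathcal O$, on which the vector field is $C^1$-close to $F$. Hence \eqref{sf} has a hyperbolic attractor in the positive orthant which is orbit equivalent to $\Lambda$. We fix such an $\epsilon$.

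In the variables $A=(x,\epsilon y,\epsilon\tilde y,\epsilon\hat y)$, system \eqref{sf} takes the form
$$A_i'=1+A_i\Big(\mu_i-\sum_{j\ne i}c_{ij}A_j\Big),\qquad c_{ij}\ge0.$$
The attractor persists if we add the term $-\nu A_i^2$ to each equation, with $\nu>0$ small. In the variables $\nu A$, the resulting field has the form \eqref{G}. \qed

\subsection{Absence of stable forced waves: proof of Theorem~\ref{th:none}}

We apply Theorem~\ref{th:red} to a cyclic system of May--Leonard type \cite{ML},
$$G_i(A)=\tfrac1{25}+A_i(1-A_i-5A_{i+1}),\qquad i\in\mathbb Z/3\mathbb Z.$$
In the nonnegative orthant, $G_i=0$ is equivalent to $A_i=\psi(A_{i+1})$ for a decreasing function $\psi$. As $\psi\circ\psi\circ\psi$ is decreasing, there is at most one zero. The point $(\frac15,\frac15,\frac15)$ is a zero, with eigenvalues $-\frac75$ and $\frac1{10}\pm i\frac{\sqrt3}{2}$. For $\delta$ small, $\tilde G$ thus has exactly one zero in $Q$, which is hyperbolic with unstable dimension $2$. Its image $\phi$ is the only forced wave. It is unstable even among positive solutions, since the orbits in the unstable manifold of the zero correspond to fronts.

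By Theorem~\ref{th:red}(ii), a convergent admissible solution converges to $\phi$. At large integer times it then lies in the local stable manifold of $\phi$ for the time-one map. By Theorem~\ref{th:red}(iii), this manifold has codimension $2$, so it is nowhere dense in $X$. The time-$j$ maps are local homeomorphisms, because \eqref{mf} can be solved backwards. The data in question therefore form a meagre subset of $X$. The set of admissible data is relatively open in the closed cone of nonnegative functions, so it is a Baire space, and its interior in $X$ is dense in it. The conclusion follows. \qed

\section{Proof of Theorem~\ref{th:fast}}

In this section the coefficients are fixed, and $C,c$ are positive constants which may depend on the solution. Let $\phi\le(a-1,a-1,1)$ be the forced wave of \cite{GHW}. Then $f_i(z,\phi)\le\bar f_i$ in $\R$, and $f_i(z,\phi)\to0$ as $z\to+\infty$. Set $g_i(\ld):=d_i[I_i(\ld)-1]-s\ld$. Since $s>s^\sharp$, there are $\ld,\kappa>0$ such that
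\be\label{gl}
g_i(\ld)+\bar f_i\le-\kappa,\qquad i=1,2,3.
\ee
Let $\bu$ be an admissible solution. We show that $\bu(t)\to\phi$ in $X$. This also proves uniqueness, since every forced wave is admissible.

By \eqref{up}, \eqref{p0} and Lemma~\ref{la:low}, applied first to $w$ and then to $u$ and $v$, there are $Z,t_1$ such that $u_i\ge c$ for $z\ge Z$ and $t\ge t_1$. Since $f_i(z,\bu)$ is bounded, we have, for every integer $j\ge1$,
$$u_i(z,t+1)\ge e^{-C}\frac{d_i^{\,j}}{j!}\,\big(J_i^{*j}*u_i(\cdot,t)\big)(z+s).$$
By (J1), $J_i$ has positive mass on some half-line $(-\infty,-\xi_0]$ with $\xi_0>0$. Taking $j\approx(Z-z)/\xi_0$, we get $\ln u_i\ge-C(1+z^2)$ for $t\ge t_1+1$. For these times, the relative entropies
$$H_i:=u_i-\phi_i-\phi_i\ln(u_i/\phi_i)$$
therefore satisfy
\be\label{H}
c(u_i-\phi_i)^2\le H_i\le C(1+z^2)\ \hbox{ in }\R,\qquad H_i\le C(u_i-\phi_i)^2\ \hbox{ for }z\ge Z.
\ee

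As a function of $(u_i,\phi_i)$, $H_i$ is convex and homogeneous of degree one. Hence $\partial_{u_i}H_i\,(J_i*u_i)+\partial_{\phi_i}H_i\,(J_i*\phi_i)\le J_i*H_i$, and
$$\partial_tH_i\le L_iH_i+f_i(z,\phi)H_i+(u_i-\phi_i)\big[f_i(z,\bu)-f_i(z,\phi)\big].$$
We multiply by $\gamma_1:=1/r_1$, $\gamma_2:=1/r_2$, $\gamma_3:=a/(br_3)$ and add. The predation terms cancel, and $h+k<2$. So $H:=\sum_i\gamma_iH_i$ satisfies
\be\label{ent}
\partial_tH\le\sum_i\gamma_i\big[L_iH_i+f_i(z,\phi)H_i\big]-c|\bu-\phi|^2.
\ee
By \eqref{H}, we can increase $Z$ and choose $\epsilon>0$ so small that, with the constant $c$ of \eqref{ent},
\be\label{far}
\sum_i\gamma_i\big(|g_i(-\epsilon)|+|f_i(z,\phi)|\big)H_i\le\frac c2|\bu-\phi|^2\quad\hbox{for }z\ge Z.
\ee

For $\zeta\ge Z$, let $\Omega_\zeta(z):=\min\{e^{\ld(z-\zeta)},e^{-\epsilon(z-\zeta)}\}$. The formal adjoint of $L_i$ satisfies
$$L_i^*\Omega_\zeta\le g_i(\ld)\Omega_\zeta\ \hbox{ for }z<\zeta,\qquad L_i^*\Omega_\zeta\le g_i(-\epsilon)\Omega_\zeta\ \hbox{ for }z>\zeta.$$
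We integrate \eqref{ent} against $\Omega_\zeta$. All integrals converge by \eqref{H} and (J3). Using \eqref{gl} for $z<\zeta$, and \eqref{far} and \eqref{H} for $z>\zeta$, we obtain
$$\frac{d}{dt}\int_\R\Omega_\zeta H\,dz\le-c\int_\R\Omega_\zeta H\,dz,$$
with $c$ independent of $\zeta$. At time $t_1+1$, these integrals are bounded uniformly in $\zeta\ge Z$. Consequently, for every $N>0$,
$$\sup_{\zeta\ge-N}\int_\zeta^{\zeta+1}H(z,t)\,dz\to0\quad\hbox{as }t\to+\infty.$$
Now $J_i$ can be approximated in $L^1((1+\xi^2)d\xi)$ by bounded functions with compact support. With \eqref{H}, this shows that $J_i*H_i\to0$ uniformly in $z\ge-N$.

Going back to \eqref{ent} and \eqref{far}, we have
$$(\partial_t-s\partial_z)H\le\big(C\mathbf 1_{\{z<Z\}}-c\big)H+\sum_i\gamma_id_i\,J_i*H_i.$$
We integrate this over the time interval $[t/2,t]$, along the line $z+st={\rm const}$ ending at a point $z\ge-N$. For large $t$, this line starts in $\{z\ge Z\}$, where $H$ is bounded. It spends a time at most $(Z+N)/s$ in $\{z<Z\}$. Hence $H\to0$, and so $\bu\to\phi$, uniformly in $z\ge-N$.

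It remains to consider the left tail. By ($\alpha$1), $f_3\le-c$ on some half-line $z\le-N_0$. Comparison with $C(e^{-c't}+e^{c'(z+N_0)})$, for small $c'>0$, gives
$$\lim_{N\to+\infty}\limsup_{t\to+\infty}\sup_{z\le-N}w(z,t)=0.$$
It follows that $f_i\le-r_i/2$ for $i=1,2$ when $-z$ and $t$ are large, and the same comparison applies to $u$ and $v$. Since $\phi(-\infty)=(0,0,0)$, the convergence is uniform in $\R$. The proof of Theorem~\ref{th:fast} is complete. \qed

\begin{thebibliography}{99}

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C.J. Nagelkerke, P.A. Zegeling, Can a species keep pace with a shifting climate?, Bull. Math. Biol. 71 (2009), 399--429.

\bibitem{BF} H. Berestycki, J. Fang, Forced waves of the Fisher-KPP equation in a shifting environment, J. Differential Equations 264 (2018), 2157--2183.

\bibitem{CHT} X.-Y. Chen, J.K. Hale, B. Tan, Invariant foliations for $C^1$ semigroups in Banach spaces, J. Differential Equations 139 (1997), 283--318.

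\bibitem{CGG} W. Choi, T. Giletti, J.-S. Guo, Persistence of species in a predator-prey system with climate change and either nonlocal or local dispersal, J. Differential Equations 302 (2021), 807--853.

\bibitem{CL} S.-N. Chow, K. Lu, Invariant manifolds for flows in Banach spaces, J. Differential Equations 74 (1988), 285--317.

\bibitem{DP} E.N. Dancer, P. Pol\'a\v{c}ik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, Mem. Amer. Math. Soc. 140 (1999), no. 668.

\bibitem{DLL} F.-D. Dong, B. Li, W.-T. Li, Forced waves in a Lotka-Volterra competition-diffusion model with a shifting habitat, J. Differential Equations 276 (2021), 433--459.

\bibitem{F} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, J. Differential Equations 31 (1979), 53--98.

\bibitem{GG} T. Giletti, J.-S. Guo, Forced waves of a three species predator-prey system with a pair of weak-strong competing preys in a shifting environment, arXiv:2212.04301.

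\bibitem{GHW} J.-S. Guo, F. Hamel, C.-C. Wu, Forced waves for a three-species predator-prey system with nonlocal dispersal in a shifting environment, arXiv:2202.08089.

\bibitem{GS} J.-S. Guo, M. Shimojo, Stability of traveling waves in non-cooperative systems with nonlocal dispersal of equal diffusivities, arXiv:2405.03909.

\bibitem{HM} M. Hairer, J.C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Seminar on Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem{KH} A. Katok, B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.

\bibitem{KV} V. Kozlov, S. Vakulenko, On chaos in Lotka-Volterra systems: an analytical approach, Nonlinearity 26 (2013), 2299--2314.

\bibitem{LWZ} W.-T. Li, J.-B. Wang, X.-Q. Zhao, Spatial dynamics of a nonlocal dispersal population model in a shifting environment, J. Nonlinear Sci. 28 (2018), 1189--1219.

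\bibitem{LGP} J. L\'opez-G\'omez, R. Pardo, Invertibility of linear noncooperative elliptic systems, Nonlinear Anal. 31 (1998), 687--699.

\bibitem{LX} Y. Lou, M.-Z. Xin, Hopf bifurcation in a predator-prey model with diffusion and spatial heterogeneity, arXiv:2610.02630.

\bibitem{ML} R.M. May, W.J. Leonard, Nonlinear aspects of competition between three species, SIAM J. Appl. Math. 29 (1975), 243--253.

\bibitem{PL} A.B. Potapov, M.A. Lewis, Climate and competition: the effect of moving range boundaries on habitat invasibility, Bull. Math. Biol. 66 (2004), 975--1008.

\bibitem{TLRX} W. Tao, W.-T. Li, S. Ruan, W.-B. Xu, Propagation dynamics for nonlocal dispersal predator-prey systems in shifting habitats: a Hamilton-Jacobi approach, arXiv:2604.14573.

\bibitem{V} S.A. Vakulenko, Dissipative systems generating any structurally stable chaos, Adv. Differential Equations 5 (2000), 1139--1178.

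\bibitem{WZ} J.-B. Wang, X.-Q. Zhao, Uniqueness and global stability of forced waves in a shifting environment, Proc. Amer. Math. Soc. 147 (2019), 1467--1481.

\end{thebibliography}

\end{document}
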